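\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\title{{\bf A short proof of the analyticity and factorization of products and iterates of logarithmic intertwining operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newtheorem{assum}[rema]{Assumption}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof}\hspace{2ex}}
\newcommand{\epfv}{\hspace{1em}$\square$\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\maketitle

\begin{abstract}
Huang, Lepowsky and Zhang proved that products and iterates of logarithmic intertwining operators, if they converge when summed weight by weight, converge absolutely as multiple series, are analytic and factor uniquely through tensor products. We give a short proof in the same generality. The analysis reduces to two facts: a polynomial of bounded degree is controlled by its values at finitely many points of a vertical line, and the coefficients of an absolutely convergent trigonometric series are mean values of its sum.
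\end{abstract}

\tableofcontents
\vspace{2em}

In this paper we reprove the main results of \cite{HLZ5}, the part of the logarithmic tensor category theory of Huang, Lepowsky and Zhang that supplies the analysis behind the associativity isomorphisms. No statement in \cite{HLZ5} is labeled a theorem, so we take its main theorem to be the whole of the following list. Numbers of the form 7.x and 8.x always refer to \cite{HLZ5}. The second reference in each item locates the precise statement below.

\begin{enumerate}
\item All products of intertwining maps in a module category converge if and only if all iterates do (7.3; Proposition \ref{equiv}).
\item If a series in real powers of $z$ and bounded powers of $\log z$ converges absolutely on an open set when grouped by powers of $z$, then it does so ungrouped, and its sum determines its coefficients (7.8--7.10; Corollary \ref{zform}).
\end{enumerate}
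Suppose that the conditions in item 1 hold, and that on each module $L(0)$ has real eigenvalues and Jordan blocks of bounded size.
\begin{enumerate}
\setcounter{enumi}{2}
\item Products and iterates converge absolutely as multiple series and are analytic, with derivatives given by $L(-1)$ (7.14, 7.20; Theorem \ref{analytic}).
\item They determine their individual terms, and iterated tensor product modules are spanned by the weight components of tensor products of three elements (7.16--7.19; Proposition \ref{vanish} and Corollary \ref{span}).
\item They satisfy the composite Jacobi identity, and hence the compatibility condition (8.5, 8.17; Proposition \ref{jacobi} and Remark \ref{compat}).
\item They factor uniquely through tensor products (8.19, 8.20; Proposition \ref{factor}).
\end{enumerate}

The difficulty lies in items 2 and 3. In \cite{HLZ5} the powers of $\log z$ are separated by an induction on derivatives, uniqueness is obtained by gluing two halves of the series into an entire function of polynomial growth, and the two variables of a product are then treated one at a time. All of this is replaced here by Lemma \ref{interp} and Proposition \ref{unique}, each with a proof of a few lines. The lemma works in any number of variables and needs no hypothesis on derivatives. No result of \cite{HLZ5} is used. From the earlier parts of the series we need only the definitions and four algebraic facts, stated in Section 1.

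\section{Absolute convergence, unique expansion and analyticity for products and iterates}

We first set up products and iterates in a common notation, so that each argument is given only once. We then prove the two analytic statements and apply them.

We keep the setting of \cite{HLZ5}; see \cite{HLZ1}--\cite{HLZ3} for the definitions. Thus $V$ is a strongly $A$-graded M\"obius or conformal vertex algebra, $\mathcal{C}$ is a category of strongly $\tilde{A}$-graded generalized $V$-modules as in that paper, and all intertwining operators are logarithmic and grading-compatible. A {\it module} is an object of $\mathcal{C}$. For a module $W$, the doubly homogeneous subspaces $W^{(\beta)}_{[n]}$ are finite-dimensional, and $W^{(\beta)}_{[n-k]}=0$ for large $k\in\N$. We write $W'$ for the contragredient, $\overline{W}=\prod_{n}W_{[n]}$ for the completion and $\pi_n$ for the projection onto $W_{[n]}$. ``Homogeneous'' refers to the weight $n$. We take $0\le\arg z<2\pi$ in defining $\log z$ and $z^\alpha$. For $\zeta\in\C$, the notation $\Y(w,e^{\zeta})$ means that $x^n$ is replaced by $e^{n\zeta}$ and $\log x$ by $\zeta$.

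The four facts are as follows.
\begin{description}
\item[(A)] For each $\zeta\in\C$, the map $\Y\mapsto\Y(\cdot,e^{\zeta})\,\cdot$ is a bijection from intertwining operators to $P(e^\zeta)$-intertwining maps of the same type \cite[Proposition 4.8]{HLZ3}.
\item[(B)] The formula $\Omega(\Y)(w_2,x)w_1=e^{xL(-1)}\Y(w_1,e^{\pi i}x)w_2$ defines a bijection from intertwining operators of type $\binom{W}{W_1\,W_2}$ to those of type $\binom{W}{W_2\,W_1}$ \cite[Proposition 3.44]{HLZ2}.
\item[(C)] If $w_1$, $w_2$, $w'$ are killed by $(L(0)-h_1)^K$, $(L(0)-h_2)^K$, $(L(0)-h')^K$, respectively, then $\langle w',\Y(w_1,x)w_2\rangle$ is $x^{h'-h_1-h_2}$ times a polynomial in $\log x$ of degree at most $3K-3$ \cite[Proposition 3.20]{HLZ2}.
\item[(D)] If $W_1\boxtimes_{P(z)}W_2$ exists, it is spanned by the vectors $\pi_n(w_1\boxtimes_{P(z)}w_2)$ \cite[Proposition 4.23]{HLZ3}.
\end{description}

\begin{defi}\label{composite}{\rm
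Let $I_2$ be a $P(z_2)$-intertwining map of type $\binom{M}{W_1\,W_2}$. Let $I_1$ be a $P(z_1)$-intertwining map, either of type $\binom{W_4}{W_3\,M}$ (the {\it product} case) or of type $\binom{W_4}{M\,W_3}$ (the {\it iterate} case). For $w_3\in W_3$ and $m\in M$, write $I_1(w_3,m)$ for $I_1(w_3\otimes m)$ in the first case and for $I_1(m\otimes w_3)$ in the second. The {\it composite} $F$ of $I_1$ and $I_2$ {\it exists} if
\begin{equation}\label{series}
\langle w',F(w_1,w_2,w_3)\rangle=\sum_{n}\langle w',I_1(w_3,\pi_nI_2(w_1\otimes w_2))\rangle
\end{equation}
converges absolutely for all $w_i\in W_i$ and $w'\in W_4'$.}
\end{defi}

This differs from Definition 7.1 only in the numbering of the modules and points. Since $I_1$ and $I_2$ respect the $\tilde{A}$-gradings, so does $F$. Since the doubly homogeneous subspaces of $W_4$ are finite-dimensional, $F$ then takes values in $\overline{W}_4$.

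Given intertwining operators $\Y_1$, $\Y_2$ of the types above, let $\varphi_n(\zeta_1,\zeta_2)$ be the $n$-th term of (\ref{series}) for $I_j=\Y_j(\cdot,e^{\zeta_j})\,\cdot$ and $z_j=e^{\zeta_j}$. By (A), all composites with $|z_1|>|z_2|>0$ exist if and only if all the series $\sum_n\varphi_n$ converge absolutely on
\[
H=\{(\zeta_1,\zeta_2)\in\C^2\mid \re\zeta_1>\re\zeta_2\}.
\]
The first proposition is proved by skew-symmetry, as in \cite{HLZ5}, which builds on \cite{H1}.

\begin{propo}\label{equiv}
All products in $\mathcal{C}$ with $|z_1|>|z_2|>0$ exist if and only if all iterates in $\mathcal{C}$ with $|z_1|>|z_2|>0$ exist.
\end{propo}
\pf For $\Y_1$ of type $\binom{W_4}{W_3\,M}$ and $m\in M$,
\[
\langle w',\Omega(\Y_1)(m,e^{\zeta_1})w_3\rangle=\langle e^{z_1L(1)}w',\Y_1(w_3,e^{\zeta_1+\pi i})m\rangle .
\]
So the iterate of $\Omega(\Y_1)$ and $\Y_2$ at $(\zeta_1,\zeta_2)$, paired with $w'$, agrees term by term with the product of $\Y_1$ and $\Y_2$ at $(\zeta_1+\pi i,\zeta_2)$, paired with $e^{z_1L(1)}w'$. Now $\Omega$ is bijective by (B), the translation preserves $H$, and $e^{z_1L(1)}$ is a bijection of $W_4'$ because $L(1)$ is locally nilpotent. \epfv

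\begin{defi}{\rm
When these statements hold, $\mathcal{C}$ satisfies the {\it convergence condition}.}
\end{defi}

We turn to the analysis. Fix $r$ and $N$. Let $\mathcal{P}$ be the space of polynomials on $\C^r$ of degree at most $N$ in each variable, and let $\|p\|$ be the sum of the absolute values of the coefficients of $p$. We consider series
\begin{equation}\label{expser}
\sum_{\alpha\in\R^r}p_\alpha(\zeta)e^{\alpha\cdot\zeta},\qquad p_\alpha\in\mathcal{P}.
\end{equation}
A series of functions converges {\it normally} if the sum of the suprema of the absolute values of its terms is finite on each compact set.

Separating the powers of a logarithm by evaluating at several arguments is a familiar device in the theory of regular singular points. The observation that we add is that it settles the convergence question at once, because $|e^{\alpha\cdot\zeta}|$ does not depend on the imaginary part of $\zeta$.

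\begin{lemma}\label{interp}
Suppose that (\ref{expser}) converges absolutely at every point of an open set $U\subset\C^r$. Then
\begin{equation}\label{bound}
\sum_\alpha\|p_\alpha\|e^{\alpha\cdot\sigma}<\infty\qquad\mbox{for all }\sigma\in\re U.
\end{equation}
On the tube $\re U+i\R^r$, the series obtained by expanding each $p_\alpha$ into monomials converges normally, as do its termwise derivatives. In particular, the sum is holomorphic there and may be differentiated term by term.
\end{lemma}
\pf Being open, $U$ contains a grid $T=T_1\times\cdots\times T_r$, where $T_j$ consists of $N+1$ points with real part $\sigma_j$. No nonzero element of $\mathcal{P}$ vanishes on $T$, so $\sum_{\tau\in T}|p(\tau)|$ is a norm on the finite-dimensional space $\mathcal{P}$. Hence $\|p\|\le C\sum_{\tau\in T}|p(\tau)|$ for a constant $C$. Since $|e^{\alpha\cdot\tau}|=e^{\alpha\cdot\sigma}$ on $T$,
\[
\sum_\alpha\|p_\alpha\|e^{\alpha\cdot\sigma}\le C\sum_{\tau\in T}\sum_\alpha|p_\alpha(\tau)e^{\alpha\cdot\tau}|<\infty .
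\]
If $\re\zeta$ lies in a closed box inside $\re U$, then $|e^{\alpha\cdot\zeta}|$ is at most the sum of $e^{\alpha\cdot\sigma}$ over the vertices $\sigma$ of the box. So (\ref{bound}) gives normal convergence, and Cauchy's estimates give it for the derivatives. \epfv

The next proof uses Bohr's mean value formula for the coefficients of an almost periodic function \cite{B}. The idea of letting $\arg z$ run through all real values at fixed $|z|$ also appears in the 2007 version of the theory \cite[Proposition 7.8]{HLZ0}, for discrete sets of exponents. For other uniqueness results with restricted exponents, see \cite[Proposition 2.1]{H2} and \cite[Section 1.1]{GZ}.

\begin{propo}\label{unique}
Let $r=1$. If (\ref{expser}) converges absolutely to $0$ on a nonempty open set $U$, then every $p_\alpha$ is $0$.
\end{propo}
\pf We may take $U$ to be a disc. Fix $\sigma\in\re U$. By Lemma \ref{interp} and the identity theorem, the sum vanishes on the whole line $\zeta=\sigma+it$. Suppose that some $p_\alpha\ne0$. Let $d$ be the largest degree that occurs, and let $b_\alpha$ be $e^{\alpha\sigma}$ times the coefficient of $\zeta^d$ in $p_\alpha$. By (\ref{bound}), $\sum|b_\alpha|<\infty$, and the sum of (\ref{expser}) divided by $\zeta^d$ equals
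\[
g(t)+O(1/t),\qquad\mbox{where } g(t)=\sum_\alpha b_\alpha e^{i\alpha t}.
\]
Hence $g(t)\to0$ as $t\to+\infty$. The mean of $e^{i(\alpha-\beta)t}$ over $[0,L]$ is bounded by $1$ and tends to $\delta_{\alpha\beta}$ as $L\to\infty$. So by dominated convergence
\[
b_\beta=\lim_{L\to\infty}\frac1L\int_0^Lg(t)e^{-i\beta t}\,dt=0
\]
for every $\beta$. This contradicts the choice of $d$. \epfv

\begin{corol}\label{zform}
Let $O\subset\C^\times$ be nonempty and open, and let $a_{\alpha,k}\in\C$ for $\alpha\in\R$ and $0\le k\le N$. The following are equivalent, convergence being meant at every point of $O$:
\begin{enumerate}
\item[(i)] $\sum_\alpha\bigl(\sum_ka_{\alpha,k}(\log z)^k\bigr)z^\alpha$ converges absolutely as a series in $\alpha$;
\item[(ii)] that series and all its termwise derivatives converge absolutely;
\item[(iii)] $\sum_\alpha a_{\alpha,k}z^\alpha$ converges absolutely for each $k$;
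\item[(iv)] the double series $\sum_{\alpha,k}a_{\alpha,k}z^\alpha(\log z)^k$ converges absolutely.
\end{enumerate}
If they hold and the sum is $0$ on $O$, then all $a_{\alpha,k}=0$. That is, $\R\times\{0,\dots,N\}$ is a unique expansion set.
\end{corol}
\pf The implications (ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(iv)$\Rightarrow$(i) are trivial. Assume (i). The set $U=\log(O\setminus\R_{>0})$ is open, and $\re U=\{\log|z|\mid z\in O\}$. So Lemma \ref{interp} gives (iii), and also (ii), since $d/dz=e^{-\zeta}d/d\zeta$. Proposition \ref{unique} gives the last assertion. \epfv

\begin{rema}{\rm
Although we shall not need it, the same argument shows that $(\R+iB)\times\{0,\dots,N\}$ is a unique expansion set for every finite $B\subset\R$. This was left open in \cite[Section 2]{H2}. Indeed, write a series converging absolutely to $0$ on a disc as $\sum_{b\in B}e^{ib\zeta}G_b(\zeta)$, with each $G_b$ of the form (\ref{expser}). By Lemma \ref{interp}, the sum vanishes on a line $\zeta=\sigma+it$, and there $G_b=O(t^N)$. Suppose that $b$ is the least index for which $G_b$ has a nonzero coefficient. Since $|e^{ib\zeta}|=e^{-bt}$, we get $G_b(\sigma+it)\to0$ as $t\to+\infty$. This is all that was used to reach the contradiction in the proof of Proposition \ref{unique}.}
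\end{rema}

\begin{assum}{\rm
From now on $\mathcal{C}$ satisfies the convergence condition and Assumption 7.11: each module $W$ has real weights, and there is a $K$, depending on $W$, with $(L(0)-n)^KW_{[n]}=0$ for all $n$.}
\end{assum}

\begin{theo}\label{analytic}
The following hold for products and for iterates, and for all $w_1,w_2,w_3,w'$.
\begin{enumerate}
\item The series $\Phi=\sum_n\varphi_n$ converges normally on $H$ to a holomorphic function. So the substitutions $\zeta_1=\log z_1+2\pi ip$, $\zeta_2=\log z_2+2\pi iq$, for $p,q\in\Z$, give the branches of one multivalued analytic function on $|z_1|>|z_2|>0$.
\item In the formal series
\[
\langle w',\Y_1(w_3,x_1)\Y_2(w_1,x_2)w_2\rangle,\quad\mbox{respectively}\quad\langle w',\Y_1(\Y_2(w_1,x_2)w_2,x_1)w_3\rangle,
\]
replace $x_j^n$ by $e^{n\zeta_j}$ and $\log x_j$ by $\zeta_j$. The resulting multiple series converges absolutely on $H$, with sum $\Phi$.
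\item Applying $\partial/\partial z_2$ to $\Phi$ replaces $w_1$ by $L(-1)w_1$. Applying $\partial/\partial z_1$ replaces $w_3$ by $L(-1)w_3$ in a product, and replaces $w_1\otimes w_2$ by $L(-1)w_1\otimes w_2+w_1\otimes L(-1)w_2$ in an iterate. Higher derivatives are obtained by repeating these rules.
\end{enumerate}
\end{theo}
\pf By linearity we may assume that the vectors are homogeneous, of weights $h_1,h_2,h_3,h'$. Choose one $K$ for all five modules and put $N=3K-3$. By (C), applied first to $\Y_2$ and then to $\Y_1$,
\begin{equation}\label{shape}
\varphi_n(\zeta_1,\zeta_2)=p_n(\zeta_1,\zeta_2)\,e^{(h'-h_3-n)\zeta_1+(n-h_1-h_2)\zeta_2},\qquad n\in\R,
\end{equation}
where $p_n$ has degree at most $N$ in each variable. Expanding the $p_n$ into monomials gives the multiple series of Part 2. By the convergence condition, Lemma \ref{interp} applies with $r=2$ and $U=H$. This proves Parts 1 and 2.

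The lemma also allows termwise differentiation. Part 3 then follows from the $L(-1)$-derivative property, together with the $L(-1)$-bracket relation
\[
L(-1)\pi_nI_2(w_1\otimes w_2)=\pi_{n+1}I_2(L(-1)w_1\otimes w_2+w_1\otimes L(-1)w_2)
\]
in the case of an iterate. \epfv

The next two statements are deduced along the lines of \cite{HLZ5}. In them and in Section 2, $F$ is a composite as in Definition \ref{composite}, with $|z_1|>|z_2|>0$.

\begin{propo}\label{vanish}
Fix $w'$, $w_3$ and a homogeneous $w_2$. If $\langle w',F(w_1,w_2,w_3)\rangle=0$ for all homogeneous $w_1$, then
\[
\langle w',I_1(w_3,\pi_nI_2(w_1\otimes w_2))\rangle=0\qquad\mbox{for all }n\mbox{ and all }w_1 .
\]
\end{propo}
\pf Using (A), write $I_j=\Y_j(\cdot,e^{\zeta_j})\,\cdot$, and take $w_1$ homogeneous. By Part 3 of Theorem \ref{analytic} and the hypothesis for the vectors $L(-1)^kw_1$, all derivatives of $\zeta\mapsto\Phi(\zeta_1,\zeta)$ vanish at $\zeta_2$. So this function is $0$ on the half-plane $\re\zeta<\re\zeta_1$. By (\ref{shape}) and linearity in $w'$ and $w_3$, its $n$-th term is $e^{(n-h_1-h_2)\zeta}$ times a polynomial of degree at most $N$. By Proposition \ref{unique}, every term is $0$. \epfv

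\begin{corol}\label{span}
Let $|z_1|>|z_2|>0$. If the tensor products involved exist, then the modules $W_3\boxtimes_{P(z_1)}(W_1\boxtimes_{P(z_2)}W_2)$ and $(W_1\boxtimes_{P(z_2)}W_2)\boxtimes_{P(z_1)}W_3$ are spanned, respectively, by the vectors
\[
\pi_n\bigl(w_3\boxtimes_{P(z_1)}(w_1\boxtimes_{P(z_2)}w_2)\bigr)\quad\mbox{and}\quad\pi_n\bigl((w_1\boxtimes_{P(z_2)}w_2)\boxtimes_{P(z_1)}w_3\bigr),
\]
with $n\in\R$ and $w_1,w_2,w_3$ homogeneous.
\end{corol}
\pf Let $W_4$ be either module, and let $I_1$, $I_2$ be the canonical maps. The span of the $\pi_nF(w_1,w_2,w_3)$ is doubly graded, so it suffices to show that a homogeneous $w'\in W_4'$ annihilating it is $0$. By Proposition \ref{vanish} and (D) for $M=W_1\boxtimes_{P(z_2)}W_2$, we have $\langle w',I_1(w_3,m)\rangle=0$ for all $w_3$ and all $m\in M$. By (D) for $W_4$, we get $w'=0$. \epfv

\section{The composite Jacobi identity and factorization through tensor products}

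It remains to prove items 5 and 6. We write the Jacobi identity in terms of rational functions, as is usual in the theory of conformal blocks (see \cite{G2}). In that language item 5 says that a convergent sewing of two conformal blocks is a conformal block; compare \cite{G1}. A partial fraction decomposition takes the place of the five delta-function identities of Lemma 8.1.

Let $v\in V$ have modes $v_k$, and let $f$ be a rational function. For $a\in\C$, put $v[f]_a=\sum_kc_kv_k$, where $f(a+s)=\sum_kc_ks^k$ is the Laurent expansion at $s=0$. Define $v[f]_\infty$ in the same way from the expansion of $f(t)$ at $t=\infty$. The operator $v[f]_a$ acts on any module $W$. For $w'\in W'$, the functional $w'\circ v_k$ vanishes for $k$ sufficiently negative. So $w'\circ v[f]_\infty$ lies in $W'$, and $v[f]_\infty$ acts on $\overline{W}$ by transposition.

Let $G$ be a multilinear map from $r$ modules to $\overline{W}$, and let $a_1,\dots,a_r\in\C$ be distinct. The {\it Jacobi identity at} $(a_1,\dots,a_r)$ is
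\begin{equation}\label{jac}
v[f]_\infty G(u_1,\dots,u_r)=\sum_{i=1}^rG(u_1,\dots,v[f]_{a_i}u_i,\dots,u_r),
\end{equation}
for all $v\in V$ and all $f$ whose finite poles are among the $a_i$. The {\it $\mathfrak{sl}(2)$-relations} are the same identity with $v_k$ replaced by $L(k-1)$ and $f$ a polynomial of degree at most $2$.

A $P(z)$-intertwining map is a grading-compatible map satisfying both at $(z,0)$. A $P(z,z')$-intertwining map (Definition 8.3) is a grading-compatible map satisfying both at $(z,z',0)$. Indeed, the coefficients of the delta-function identities in those definitions are the cases $f=t^l(t-z)^m$ and $f=t^l(t-z)^m(t-z')^n$ of (\ref{jac}), with integer exponents. These functions span the admissible $f$, and lower truncation follows from grading compatibility.

For a composite $F$, put
\[
(a_1,a_2,a_3)=\begin{cases}(z_2,\,0,\,z_1)&\mbox{for a product,}\\ (z_1+z_2,\,z_1,\,0)&\mbox{for an iterate.}\end{cases}
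\]
In both cases $I_1(w_3,m)$ satisfies (\ref{jac}) at $(a_3,a_2)$. Also $a_1-a_2=z_2$, and $d=a_3-a_2$ has absolute value $|z_1|$.

\begin{propo}\label{jacobi}
The map $F$ satisfies the Jacobi identity and the $\mathfrak{sl}(2)$-relations at $(a_1,a_2,a_3)$. Thus a product is a $P(z_1,z_2)$-intertwining map on $W_3\otimes W_1\otimes W_2$, and an iterate is a $P(z_1+z_2,z_1)$-intertwining map on $W_1\otimes W_2\otimes W_3$.
\end{propo}
\pf Take $v$ homogeneous. We must show that the numbers
\begin{align*}
S_1&=\langle w',\,v[f]_\infty F(w_1,w_2,w_3)-F(w_1,w_2,v[f]_{a_3}w_3)\rangle,\\
S_2&=\langle w',\,F(v[f]_{a_1}w_1,w_2,w_3)+F(w_1,v[f]_{a_2}w_2,w_3)\rangle
\end{align*}
are equal. Expand $f(a_2+s)=\sum_kc_ks^k$ in the annulus $|z_2|<|s|<|z_1|$, put $u=I_2(w_1\otimes w_2)$, and consider the double series
\[
S=\sum_{k,n}c_k\langle w',I_1(w_3,v_k\pi_nu)\rangle=\sum_{k,n}c_k\langle w',I_1(w_3,\pi_nv_ku)\rangle .
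\]
Its two forms have the same terms, up to a shift of $n$ for each $k$. The Jacobi identities for $I_1$ and $I_2$ give
\begin{align}
I_1(w_3,v_km)&=v[(t-a_2)^k]_\infty I_1(w_3,m)-\sum_{j\ge0}\binom kjd^{k-j}I_1(v_jw_3,m),\label{outer}\\
v_ku&=I_2(w_1\otimes v_kw_2)+\sum_{j\ge0}\binom kjz_2^{k-j}I_2(v_jw_1\otimes w_2).\label{inner}
\end{align}
In each sum only finitely many $j$ contribute, independently of $k$. By partial fractions, it suffices to treat two cases.

{\it Case 1: $f$ is regular at $a_1$ and $a_2$.} Then $c_k=0$ for $k<0$, and the expansion is valid for $|s|<|z_1|$. Insert (\ref{inner}) into the second form of $S$. The first term of (\ref{inner}) vanishes for large $k$, and $\sum_kc_k\binom kjz_2^{k-j}$ converges absolutely to the $j$-th Taylor coefficient of $f$ at $a_1$. So $S$ is a finite sum of products of an absolutely convergent series in $k$ with a series (\ref{series}). Hence $S$ converges absolutely, and $S=S_2$. On the other hand, $\sum_kc_kv_k=v[f]_{a_2}$. Summing the first form over $k$ and applying (\ref{jac}) to $I_1$ gives $S=S_1$.

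{\it Case 2: $f$ is regular at $a_3$ and vanishes at $\infty$.} Then $c_k=0$ for $k\ge0$, and the expansion is valid for $|s|>|z_2|$. Insert (\ref{outer}) into the first form of $S$. The functionals $c_k\,w'\circ v[(t-a_2)^k]_\infty$ vanish for $k$ sufficiently negative and add up to $w'\circ v[f]_\infty$. The series $\sum_kc_k\binom kjd^{k-j}$ converges absolutely to the $j$-th Taylor coefficient of $f$ at $a_3$. As before, $S$ converges absolutely, and now $S=S_1$. On the other hand, $\sum_kc_kv_k=v[f(a_2+\cdot)]_\infty$. Summing the second form over $k$ and applying (\ref{jac}) to $I_2$ gives $S=S_2$.

Case 1, with $L(k-1)$ in place of $v_k$ and $f$ of degree at most $2$, proves the $\mathfrak{sl}(2)$-relations. \epfv

\begin{rema}\label{compat}{\rm
The compatibility condition follows by transposition, as in \cite{HLZ5}. Let $v\otimes f$ act on $W_4'$ by composition with $v[f]_\infty$. Let it act on $(W_1\otimes W_2\otimes W_3)^*$ by composition with the sum of the $v[f]_{a_i}$, each applied to the $i$-th factor. Up to the involution $o$ used in Definition 8.7, these are the actions $\tau$ of that paper. For a grading-compatible trilinear map $G$, the identity (\ref{jac}) says exactly that $w'\mapsto w'\circ G$ intertwines them, and similarly for $\mathfrak{sl}(2)$. This is Proposition 8.16.

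In this notation the compatibility condition on $\lambda$ reads
\[
(v\otimes t^k)\lambda=0\ \mbox{ for $k$ sufficiently negative},\qquad(v\otimes f)\lambda=\sum_kc_k(v\otimes t^k)\lambda,
\]
where $f=\sum_kc_kt^k$ at $\infty$. Both statements hold in $W_4'$, so they hold for $\lambda=w'\circ G$ when $G$ satisfies (\ref{jac}). Moreover, these $\lambda$ form a graded homomorphic image of $W_4'$. They therefore satisfy the local grading restriction condition, in its $L(0)$-semisimple form if $W_4$ is an ordinary module. This is Proposition 8.17, and it applies to $G=F$.}
\end{rema}

\begin{propo}\label{factor}
Suppose that $\widetilde{M}=W_1\boxtimes_{P(z_2)}W_2$ exists. There is a unique $P(z_1)$-intertwining map $\widetilde{I}_1$, of type $\binom{W_4}{W_3\,\widetilde{M}}$ for a product and $\binom{W_4}{\widetilde{M}\,W_3}$ for an iterate, whose composite with $\boxtimes_{P(z_2)}$ is $F$. The same holds for intertwining operators evaluated at $z_1$ and $z_2$.
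\end{propo}
\pf By the universal property, $I_2=\overline{\eta}\circ\boxtimes_{P(z_2)}$ for a module map $\eta:\widetilde{M}\to M$. Put $\widetilde{I}_1(w_3,m)=I_1(w_3,\eta(m))$. Since $\eta$ preserves weights, the two series (\ref{series}) agree term by term.

The difference $D$ of two solutions has composite $0$ with $\boxtimes_{P(z_2)}$. By Proposition \ref{vanish}, $D(w_3,\pi_n(w_1\boxtimes_{P(z_2)}w_2))=0$ for all $n$ and all vectors, so $D=0$ by (D). The statement for operators follows from (A). \epfv

\end{document}
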